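\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\zb}{{\bar z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\title[Mergelyan approximation]{Mergelyan approximation of maps into almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider continuous maps from a compact set $K$ in an open Riemann surface into a manifold with a Lipschitz almost complex structure $J$, which are $J$-holomorphic in the interior of $K$. We prove that they are uniform limits of maps $J$-holomorphic near $K$ if the complement of $K$ has finitely many components, and more generally under a lower bound on its analytic capacity. For H\"older continuous maps from a plane compact set, approximation is possible exactly when it is possible for functions. Both results fail for a structure which is H\"older continuous with every exponent less than one.
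\end{abstract}
\maketitle

\section{Introduction}

The three sections below deal with one problem. Let $K$ be a compact set in an open Riemann surface $S$, let $(X,J)$ be an almost complex manifold, and let $f:K\to X$ be continuous, and $J$-holomorphic on the interior $K^\circ$. Is $f$ a uniform limit of maps which are $J$-holomorphic in neighborhoods of $K$? When this is always so for $X=\cx$, one says that $K$ has the {\em Mergelyan property}. Plane sets with connected complement have it by Mergelyan's theorem, and Vitushkin \cite{vit} characterized the plane sets that do.

For integrable $J$ the problem is solved. After work of Chakrabarti \cite{ch1,ch2} and of Drinovec Drnov\v sek and Forstneri\v c \cite{df}, Forstneri\v c \cite{for} showed that the Mergelyan property suffices for every complex manifold $X$. He uses Poletsky's Stein neighborhoods of graphs \cite{pol}, which have no counterpart for general $J$. In the non-integrable case the closest result we know is Theorem~1 of \cite{ch1}: if $J$ is of class $\mathcal C^{k,\beta}$ with $k\ge1$, and $K$ is the closure of a plane domain with $\mathcal C^1$ boundary, then maps of class $\mathcal C^{k+1,\beta}$ can be approximated in $\mathcal C^{k,\beta}$. Related results concern discs which are almost $J$-holomorphic \cite{bk}, approximation on arcs \cite{kuz}, and Runge approximation in manifolds with many $J$-holomorphic spheres \cite{gou}.

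In Section~\ref{cts} we remove the smoothness assumptions on $f$ and on $\partial K$. Theorem~\ref{main} estimates the error of approximation by means of analytic capacity, and it has the following consequence:\\
{\em Let $J$ be locally Lipschitz. Suppose that $S\setminus K$ has finitely many components, or that $K$ is nowhere dense and has the Mergelyan property. Then every continuous map $K\to X$ which is $J$-holomorphic on $K^\circ$ is a uniform limit of maps $J$-holomorphic near $K$.}

In Section~\ref{holder} we allow {\em every} plane set with the Mergelyan property, provided that $f$ is H\"older continuous with some positive exponent (Theorem~\ref{hol}). We also recover Theorem~1 of \cite{ch1} for arbitrary domains, with an arbitrarily small loss of smoothness (Theorem~\ref{smooth}). Section~\ref{rough} shows that the Lipschitz condition on $J$ cannot be replaced by any H\"older condition.

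The exact analog of Forstneri\v c's theorem would cover all continuous maps on all sets with the Mergelyan property. We neither prove nor disprove it. In the plane, what remains is the case of a map with no H\"older exponent, on a set which has interior and fails the capacity condition of Corollary~\ref{merg}.

As in the work of Mergelyan and Vitushkin, we smooth $f$ and cancel the resulting error by functions whose singularities lie off $K$. Their derivatives are uncontrolled, so they cannot be added to a solution of a quasilinear equation. We compose them instead with small $J$-holomorphic discs of the kind constructed by Nijenhuis and Woolf \cite{nw}, and the uncontrolled terms drop out. Lower order terms are absorbed by Gaussian weights, as in the estimates of Carleman and H\"ormander. The example in Section~\ref{rough} rests on a phenomenon found by Ivashkovich, Pinchuk and Rosay \cite{ipr} and extended by Coffman and Pan \cite{cp}.

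\section{Continuous maps into almost complex manifolds}\label{cts}

Fix a holomorphic immersion $z:S\to\cx$ (see \cite{gn}), the identity if $S=\cx$. Distances, discs $D(q,r)$, areas and derivatives on $S$ refer to $z$, and we identify small discs with their images in $\cx$. The smooth manifold $X$ has real dimension $2n$ and carries a Riemannian metric. Until Section~\ref{rough}, $J$ is locally Lipschitz. A $J$-holomorphic map is of class $\mathcal C^1$; by elliptic regularity it is enough that it be in $W^{1,4}_{\rm loc}$ and satisfy the equation almost everywhere. We write $\mathcal A_J(K,X)$ for the continuous maps $K\to X$ which are $J$-holomorphic on $K^\circ$, and $\mathcal H_J(K,X)$ for the restrictions to $K$ of maps $J$-holomorphic near $K$.

The analytic capacity $\gamma(E)$ of a compact $E\subset\cx$ is the maximum of $|h'(\infty)|$ over functions $h$ holomorphic off $E$ with $|h|\le1$ and $h(\infty)=0$. For other sets one takes the supremum over compact subsets. For small $\delta$ let
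\[
\theta_K(\delta)=\inf_{q\in\partial K}\frac{\gamma(D(q,\delta)\setminus K)}{\delta}\le 1 .
\]
Every continuous map on $K$ has a concave increasing modulus of continuity $\omega$ with $\omega(r)\ge r$ and $\omega(0+)=0$.

\begin{theorem}\label{main}
Let $K\subset S$ be compact, and let $f\in\mathcal A_J(K,X)$ have such a modulus of continuity $\omega$. There is a constant $C$ such that, for every small $\delta$ with $\omega(\delta)\le\theta_K(\delta)/C$, some $u\in\mathcal H_J(K,X)$ satisfies
\[
\sup_K\dist(u,f)\le C\,\frac{\omega(\delta)}{\theta_K(\delta)} .
\]
\end{theorem}

\begin{cor}\label{merg}
If $\limsup_{\delta\to0}\theta_K(\delta)>0$, then $\mathcal H_J(K,X)$ is dense in $\mathcal A_J(K,X)$. This holds if {\rm(a)} the diameters of the components of $S\setminus K$ are bounded below, or {\rm(b)} $K^\circ=\emptyset$ and $K$ has the Mergelyan property.
\end{cor}
\begin{proof}
The first assertion is immediate. Let $q\in\partial K$ and let $\delta$ be small. In case (a), $D(q,\delta)\setminus K$ contains an arc of diameter at least $\delta/2$, whose capacity is at least $\delta/8$. In case (b), the theorems of Tietze and Runge show that rational functions are dense in the continuous functions on $K'=K\cap\overline{D(q,\delta)}$. By Vitushkin's theorem \cite[Chapter VIII]{gam}, this implies $\gamma(D\setminus K')=\gamma(D)$ for every disc $D$. Hence $\theta_K(\delta)=1$.
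\end{proof}

We will use the Cauchy--Green operator $Tg=\frac1{\pi z}*g$ and its standard properties \cite{aim,vek}. On a disc it maps $L^4$ into $W^{1,4}$ and $\mathcal C^{1/2}$ into $\mathcal C^{1,1/2}$. For $1<p<\infty$ the Beurling transform $\Pi g=(Tg)_z$ is bounded on $L^p$, so that $\|\nabla\psi\|_p\le C_p\|\psi_\zb\|_p$ for compactly supported $\psi$.

\subsection{Reduction to a system in $\cx^n$}

\begin{lemma}\label{reduce}
Let $f:K\to X$ be continuous and $\varepsilon>0$. There are a compact neighborhood $N$ of $K$, a ball $B\subset\cx^n$ about $0$, and a smooth map $\Phi:N\times\overline B\to X$ such that each $\Phi(q,\cdot)$ is an embedding and $f(q)\in\Phi(q,\frac12B)$ for $q\in K$. Moreover, for $u$ with values in $B$, the map $q\mapsto\Phi(q,u(q))$ is $J$-holomorphic if and only if
\[
\F u:=u_\zb+A(q,u)\overline{u_z}+b(q,u)=0 .
\]
Here the matrix $A$ and the vector $b$ are bounded and Lipschitz on $N\times\cx^n$, they are as smooth as $J$ on $N\times B$, and $|A|\le\varepsilon$.
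\end{lemma}
\begin{proof}
Extend $f$ continuously to an open neighborhood of $K$. Its components have the homotopy type of graphs, so $f^*TX$ has a continuous complex frame $e$. Approximate $(f,e)$, viewed as a map into the real frame bundle, by a smooth $(f_1,e_1)$, and put $\Phi(q,w)=\exp_{f_1(q)}(e_1(q)w)$. Take first $B$ small and then the approximation close. Then $\Phi$ has the first two properties, and the pull-back $J_q$ of $J$ by $\Phi(q,\cdot)$ is as near as we please to the standard structure $J_0$. The Cauchy--Riemann equation says that $(I-J_qJ_0)u_\zb+(I+J_qJ_0)u_z$ equals a certain Lipschitz function of $(q,u)$. The operator $(I-J_qJ_0)^{-1}(I+J_qJ_0)$ is small and antilinear, which gives the stated form. We extend $A$ and $b$ by the radial retraction onto $\overline B$.
\end{proof}

From now on $f$ denotes the corresponding map into $\frac12B$, and we look for solutions of $\F u=0$ near $K$ which are close to $f$. Let $L\ge1$ bound $|b|$ and the Lipschitz constants. The number $\varepsilon\le\frac12$ is taken small, depending only on $n$ and on the Lebesgue exponents used.

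Constants $C$, including those implied by $O(\cdot)$, may depend on all these data. They do not depend on the parameters $\delta,\ell,\eta,\kappa$ or the set $F$ introduced below. Constants $C'$ may also depend on $\ell$ and $\eta$.

Let $D$ be a disc of radius $r$, let $\psi\in\mathcal C_c^\infty(D)$, and let $y\in W^{1,p}_{\rm loc}(D)$ be bounded and continuous. Applying the $L^p$ estimate above to $\psi\,(y-y(q))$, with $q\in D$, gives the Caccioppoli inequality
\begin{equation}\label{cac}
\|\psi\nabla y\|_p\le C\big(\osc_Dy\,\|\psi_\zb\|_p+\|\psi y_\zb\|_p\big).
\end{equation}
Since $|y_\zb|\le\varepsilon|\nabla y|+L+|\F y|$ and $\|\psi\|_p\le Cr\|\psi_\zb\|_p$, we get for small $\varepsilon$
\begin{equation}\label{cacF}
\|\psi\,(1+|\nabla y|)\|_p\le C\big((r+\osc_Dy)\|\psi_\zb\|_p+\|\psi\,\F y\|_p\big).
\end{equation}

\subsection{Step 1: Attaching singularities off $K$}

\begin{lemma}\label{discs}
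For $q\in N$ and $x,c\in\cx^n$ with $L|c|\le\varepsilon$, there is a $\mathcal C^1$ map $\Xi=\Xi(q,x,c;w)$ from $\{|w|\le1\}$ to $\cx^n$, vanishing at $w=0$, such that
\begin{gather}
\Xi_{\bar w}+A(q,x+\Xi)\overline{\Xi_w}=0,\label{d1}\\
\|\Xi-(cw-A(q,x)\bar c\bar w)\|_{\mathcal C^1}\le C|c|^2,\label{d2}\\
|\Xi(q,x,c;w)-\Xi(q',x',c';w)|\le C|c-c'|+C|c|(\dist(q,q')+|x-x'|).\label{d3}
\end{gather}
\end{lemma}
\begin{proof}
On the unit disc let $T_0g=Tg-Tg(0)$, so that $T_01=\bar w$. Put $A_1=A(q,x)$, $\Xi^0=cw-A_1\bar c\bar w$, and $\Psi(\Xi)=cw-T_0[A(q,x+\Xi)\overline{\Xi_w}]$. Then
\[
\Psi(\Xi)-\Xi^0=-T_0\big[(A(q,x+\Xi)-A_1)\overline{\Xi_w}+A_1\overline{(\Xi-\Xi^0)_w}\big].
\]
Consider the set of $\Xi$ with $\Xi(0)=0$ and $\|\Xi-\Xi^0\|_{\mathcal C^{1,1/2}}\le ML|c|^2$, where $M\varepsilon\le1$. On this set the right side has $\mathcal C^{1,1/2}$ norm at most $C_0L|c|^2$, with $C_0$ depending only on $n$. So for $M=C_0$ the set is preserved by $\Psi$. It is closed in $W^{1,4}$, and for that norm $\Psi$ has Lipschitz constant at most $C_1(\varepsilon+L|c|)\le\frac12$, with $C_1$ depending only on $n$. The fixed point satisfies \eqref{d1} and \eqref{d2}. Subtracting the fixed point equations for two sets of parameters gives \eqref{d3} in the $W^{1,4}$ norm, and hence uniformly.
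\end{proof}

Let $\delta$ be small, and let $F\subset N$ be a finite set whose points are at mutual distance at least $\delta$. For $a\in F$ put $D_a=D(a,\delta/4)$. Choose $\chi_a\in\mathcal C_c^\infty(D_a)$ with $0\le\chi_a\le1$, $\chi_a=1$ on $D(a,\delta/8)$, and $|\nabla\chi_a|\le C/\delta$. Suppose we are given compact sets
\[
E_a\subset D(a,\delta/16)\setminus K,\qquad \gamma_a:=\gamma(E_a)>0,
\]
and let $E$ be their union. Let $h_a$ be extremal for $E_a$, with $h_a'(\infty)=\gamma_a$, and with $h_a=0$ on the bounded components of $\cx\setminus E_a$. The definition of $\gamma$, applied to $\zeta\mapsto(h_a(\zeta)-h_a(z))/(\zeta-z)$, gives
\begin{equation}\label{ahl}
|h_a(z)|\le2\gamma_a/\dist(z,E_a).
\end{equation}
Put
\[
\phi_a=(\chi_a)_\zb h_a,\qquad m=\sum_a\gamma_a\delta^{-2}1_{D_a}.
\]
Then $m\le1/\delta$, $|\phi_a|\le Cm$ and $\int\phi_a=-\pi\gamma_a$. On $D_a\setminus D(a,\delta/8)$ we have $|h_a|\le C\delta m$ and $|h_a'|\le Cm$.

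Now fix an open $U\subset N$ and a map $f_0\in W^{1,4}(U,\cx^n)$, and write
\[
A_0=A(q,f_0),\qquad P=I-A_0\overline{A_0},\qquad \lambda=1+|\nabla f_0| .
\]
For $\xi\in W^{1,4}(U,\cx^n)$ and vectors $c_a\in\cx^n$, set $c=\sum c_a1_{D_a}$ and $t=|\xi|+|c|$. Assuming $Lt\le\varepsilon$, define on $U\setminus E$
\begin{equation}\label{ansatz}
x=f_0+\xi-A_0\bar\xi,\qquad u=x+\sum_a\chi_a\,\Xi(q,x,c_a;h_a).
\end{equation}

\begin{lemma}\label{attach}
The map $u$ is in $W^{1,4}_{\rm loc}(U\setminus E)$, we have $|u-f_0|\le Ct$, and
\begin{equation}\label{key}
P^{-1}\F u=\xi_\zb+\sum_ac_a\phi_a+O\big(|\F f_0|+t(\lambda+|\nabla\xi|+|c|m)\big).
\end{equation}
The same holds with $\F u-\F f_0$ on the left and without $|\F f_0|$ on the right. If $\xi$ converges weakly in $W^{1,4}(U)$ and the $c_a$ converge, then $\F u$ converges weakly in $L^4(U\setminus E)$ to its value at the limit.
\end{lemma}
\begin{proof}
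We have $|\nabla A_0|\le C\lambda$, and so $|\nabla x|\le C(\lambda+|\nabla\xi|)$. For $v=\xi-A_0\bar\xi$ a computation gives $v_\zb+A_0\overline{v_z}=P\xi_\zb+O(\lambda|\xi|)$. Therefore
\[
\F x=\F f_0+P\xi_\zb+O\big(|\xi|(\lambda+|\nabla\xi|)\big).
\]
On $D_a\setminus E_a$ drop the index $a$, and let $H=\Xi(q,x,c;h)$. Since $\Xi$ is Lipschitz, $H\in W^{1,4}_{\rm loc}$, so $x$ and $H$ are differentiable almost everywhere. At such a point, vary first $w$ and then $(q,x)$. By \eqref{d3},
\[
H_z=\Xi_wh'+O(|c|(1+|\nabla x|)),\qquad H_\zb=\Xi_{\bar w}\overline{h'}+O(|c|(1+|\nabla x|)).
\]
Using \eqref{d1}, we find
\begin{align*}
\F u-\F x={}&\chi\big(A(q,u)-A(q,x+H)\big)\overline{\Xi_wh'}\\
&+\chi_\zb\big(H+A(q,u)\overline H\big)+O(|c|(1+|\nabla x|)).
\end{align*}
The first term on the right vanishes where $\chi=1$, which includes the region where $h'$ is uncontrolled. Elsewhere it is $O(|c|^2m)$. By \eqref{d2}, $H=ch-A_0\bar c\bar h+O(t|c||h|)$, so the second term is $Pc\phi+O(t|c|m)$. This proves \eqref{key} in both forms.

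Along a sequence as in the last assertion, $u$ converges locally uniformly and is bounded in $W^{1,4}_{\rm loc}(U\setminus E)$. As $\F u$ is affine in $\nabla u$, it converges in the sense of distributions. By \eqref{key} it is bounded in $L^4(U\setminus E)$.
\end{proof}

\subsection{Step 2: A $\overline\partial$ problem with poles on a separated set}

Choose $r_0$ so that $z$ maps $D(q,10r_0)$ isometrically onto a disc for each $q\in N$. Let $\ell\le r_0/2$, let $\delta$ be small compared with $\ell^2$, and let $F\subset K$ be as above, possibly empty. Define
\[
\rho=\min\{\ell,\max\{\delta,\dist(\cdot,F)\}\},\qquad G=e^{|z|^2/\ell^2},\qquad W=(\delta/\rho)^{3/2}G .
\]
The function $\rho$ is $1$-Lipschitz, and $G$ varies by a bounded factor on discs of radius $\delta$. For functions on $N$, extended by zero, put
\[
[g]=\sup_{q\in N}\rho(q)^{1/2}\|g\|_{L^4(D(q,\rho(q)/2))},\qquad \|g\|=[g/W].
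\]

\begin{prop}\label{linear}
There is a bounded linear map which sends $g\in L^4(N,\cx^n)$ to a function $\xi\in W^{1,4}(S,\cx^n)$ and vectors $\mu_a$, $a\in F$, such that on $N$
\begin{gather}
\xi_\zb+\sum_a\mu_a\frac{(\chi_a)_\zb}{z-a}=g+O(W\|g\|),\label{l1}\\
|\xi|\le CW\|g\|,\qquad|\mu_a|\le C\delta W(a)\|g\|,\qquad\|\nabla\xi\|\le C'\|g\|.\label{l2}
\end{gather}
\end{prop}

Take a maximal disjoint family of discs $D(\zeta,\rho(\zeta)/50)$ with centers in $N$. The discs $D(\zeta,\rho(\zeta)/10)$ cover $N$. So we can partition $N$ into Borel sets $Q\subset D(\zeta,\rho(\zeta)/10)$, which we call cells. To the cell with center $\zeta$ we attach three radii $r_1\le r_2\le r_3$:
\[
r_1=\rho(\zeta),\qquad r_{k+1}=\min\{\ell,\dist(\zeta,F\setminus D(\zeta,4r_k))\}.
\]
Thus no point of $F$ has its distance from $\zeta$ in $[4r_k,r_{k+1})$. If $r_1<\ell$, let $a_1$ be a point of $F$ nearest to $\zeta$. If $r_{k+1}<\ell$, let $a_{k+1}$ be a point of $F$ at distance $r_{k+1}$ from $\zeta$. These at most three points are the {\em poles} of the cell.

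\begin{lemma}\label{count}
Let $q\in S$ and $R\le\ell$. Summing over the cells with $r_1\le R$ and $\dist(\zeta,q)\le R$, we have
\[
\sum r_1^{-1/2}\prod_{k=1}^3\min(1,r_k/R)\le CR^{-1/2}.
\]
\end{lemma}
\begin{proof}
Sort the cells into classes by the numbers $\tau_1\le\tau_2\le\tau_3$ of the form $2^{-j}R$ for which $\tau_k/2<\min(r_k,R)\le\tau_k$. We claim that for centers $\zeta,\zeta'$ in one class, and $k=1,2$,
\[
|\zeta-\zeta'|\le\tau_{k+1}/4\quad\Longrightarrow\quad|\zeta-\zeta'|\le5\tau_k .
\]
This is clear if $\tau_{k+1}\le20\tau_k$. Otherwise $r_1\le r_k<\ell$ for both cells, and there is a point of $F$ within $\tau_1$ of $\zeta'$. Its distance from $\zeta$ is less than $\tau_{k+1}/2<r_{k+1}$, and hence less than $4r_k\le4\tau_k$. The claim follows.

Cover the disc by $O(R^2/\tau_3^2)$ sets of diameter $\tau_3/4$. In each, the centers of the class form a set of diameter at most $5\tau_2$, which is covered by $O(1)$ sets of diameter $\tau_2/4$. In each of those, the centers form a set of diameter at most $5\tau_1$, so their number is $O(1)$. The sum is therefore at most
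\[
C\sum_{\tau_1\le\tau_2\le\tau_3\le R}\frac{\tau_1^{1/2}\tau_2\tau_3}{R^3}\cdot\frac{R^2}{\tau_3^2}\le CR^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear}]
For a cell $Q$ define, on $D(\zeta,2r_0)$,
\[
M(z)=e^{2\bar\zeta z/\ell^2}\prod_{r_k<\ell}(z-a_k)^{-1},\qquad v_Q=M\,T(g1_Q/M).
\]
Away from the poles, $(v_Q)_\zb=g1_Q$. We have $|z-a_k|\le2r_k$ on $Q$, and
\begin{equation}\label{gauss}
|e^{2\bar\zeta z/\ell^2}|=G(z)G(\zeta)e^{-|z-\zeta|^2/\ell^2}.
\end{equation}
So H\"older's inequality gives, with $R_Q=\max(r_1,|z-\zeta|)$,
\[
|v_Q(z)|\le C\|g\|\,G(z)\,e^{-|z-\zeta|^2/\ell^2}\,\frac{\delta^{3/2}}{r_1^{1/2}R_Q}\prod_{r_k<\ell}\frac{r_k}{|z-a_k|}.
\]
Suppose that $z$ is at distance at least $\delta/8$ from the poles of $Q$. Then $|z-a_k|\ge\rho(z)/8$. Also $\rho(z)\le2R_Q$. If $|z-a_k|\ge r_k/2$, then $R_Q\le3|z-a_k|$, so the $k$-th factor is at most $3\min(1,r_k/R_Q)$. The discs $D(a_k,r_k/2)$ are disjoint, so the opposite case occurs for at most one $k$. For that $k$ we have $r_k/2\le R_Q\le3r_k/2$, and the factor is at most $16R_Q/\rho(z)$. Hence
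\[
|v_Q(z)|\le C\|g\|\frac{\delta^{3/2}G(z)}{\rho(z)}\,e^{-|z-\zeta|^2/\ell^2}\,r_1^{-1/2}\prod_{k=1}^3\min\Big(1,\frac{r_k}{\min(R_Q,\ell)}\Big).
\]
We now sum the part of this bound which depends on $Q$. By Lemma~\ref{count}, the cells with $R/2<R_Q\le R\le\ell$ contribute $O(R^{-1/2})$, and only $R\ge\rho(z)/2$ occurs. The centers with $j\ell<|z-\zeta|\le(j+1)\ell$, $j\ge1$, lie in $O(j^2)$ discs of radius $\ell$, and contribute $O(j^2e^{-j^2}\ell^{-1/2})$. The total is $O(\rho(z)^{-1/2})$. Therefore
\begin{equation}\label{sum}
\sum|v_Q(z)|\le CW(z)\|g\|,
\end{equation}
where the sum is over the cells with $|z-\zeta|<2r_0$ whose poles are at distance at least $\delta/8$ from $z$.

Let $\psi_Q\in\mathcal C_c^\infty(D(\zeta,2r_0))$ be standard cutoffs equal to $1$ on $D(\zeta,r_0)$, and put $\xi^*=\sum\psi_Qv_Q$. Off $F$ we have $\xi^*_\zb=g+e$, where $e=\sum(\psi_Q)_\zb v_Q$. By \eqref{sum}, $e=O(W\|g\|)$ everywhere, and $\xi^*=O(W\|g\|)$ off the discs $D_a$.

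On $D=D(a,\delta/2)$ the function $(z-a)\xi^*$ is continuous. So $\xi^*-T((g+e)1_D)$ is meromorphic there, with at most a simple pole at $a$. Let $\mu_a$ be its residue. The term $T((g+e)1_D)$ is $O(W(a)\|g\|)$ on $D$, and so is $\xi^*$ on $\partial D_a$. By Cauchy's estimate and the maximum principle, $|\mu_a|\le C\delta W(a)\|g\|$, and the regular part is $O(W(a)\|g\|)$ on $D_a$. Thus
\[
\xi=\xi^*-\sum_a\frac{\mu_a\chi_a}{z-a}
\]
satisfies \eqref{l1} and the first bound in \eqref{l2}. The last bound follows from \eqref{cac} on the discs $D(q,3\rho(q)/4)$, because $1\le G\le C'$ there.
\end{proof}

\subsection{Step 3: End of the proof of Theorem~\ref{main}}\label{end}

Let $F$ be a maximal $\delta$-separated subset of $\partial K$, and let $U=\{\dist(\cdot,K)<\delta\}$. Choose smooth $\varphi_a\ge0$, supported in $D(a,5\delta)$, with $|\nabla\varphi_a|\le C/\delta$, whose sum is at most $1$ and equals $1$ where $\dist(\cdot,F)\le4\delta$. If $q\in U$ and $\dist(q,F)\ge3\delta$, then $D(q,\rho(q)/2)\subset K^\circ$. So
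\[
f_0=\sum_a\varphi_af(a)+\Big(1-\sum_a\varphi_a\Big)f
\]
is defined on $U$. It takes values in $\frac12B$, and $|f_0-f|\le C\omega(\delta)$ on $K$. Applying \eqref{cacF} to $f$ on the discs just mentioned, and using $|\nabla\varphi_a|\le C/\delta$, we get
\[
\rho(q)^{1/2}\|\lambda\|_{L^4(U\cap D(q,\rho(q)/2))}\le C\omega(\rho(q)).
\]
Let $Z=U\cap\{\dist(\cdot,F)\le5\delta\}$. We have $\F f_0=0$ on $U\setminus Z$, and $W\ge1/C$ on $Z$. Therefore
\begin{equation}\label{f0}
[\lambda1_U]\le C\omega(\ell),\qquad\|\F f_0\|\le C\|\lambda1_Z\|\le C\omega(\delta).
\end{equation}

Let $\eta\le1/16$ and $\theta=\theta_K(\eta\delta)$. Choose $E_a\subset D(a,\eta\delta)\setminus K$ with $\gamma_a\ge\eta\delta\theta/2$. The function $(z-a)^2(h_a/\gamma_a-1/(z-a))$ is holomorphic at infinity, and by \eqref{ahl} it is at most $10\eta\delta$ on the circle $|z-a|=2\eta\delta$. Hence
\begin{equation}\label{pole}
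\Big|\frac{h_a}{\gamma_a}-\frac1{z-a}\Big|\le\frac{C\eta}{\delta}\qquad\text{for }|z-a|\ge\delta/8 .
\end{equation}

Let $\kappa>0$, and suppose that $\sigma=\kappa/\theta$ is small. Given $g\in L^4(U)$ with $\|g\|\le\kappa$, take $\xi$ and $\mu_a$ from Proposition~\ref{linear}. Set $c_a=\mu_a/\gamma_a$, and define $u$ by \eqref{ansatz}. Then
\[
t\le C'\sigma,\qquad\big\||c|m\big\|\le C\kappa,\qquad\|t\lambda\|\le C\omega(\ell)\kappa+C'\sigma\omega(\delta),
\]
the last because $c$ is supported in $Z$. Let $\mathcal E(g)=g-P^{-1}\F u$ on $U\setminus E$, and $\mathcal E(g)=0$ on $E$. The remainder in \eqref{l1} has norm $O(\ell\kappa)$, and $\ell\le\omega(\ell)$. Combining \eqref{key}, \eqref{l1}, \eqref{l2}, \eqref{f0} and \eqref{pole}, we obtain
\[
\|\mathcal E(g)\|\le C_1\omega(\delta)+C_1(\omega(\ell)+\eta)\kappa+C'\sigma(\kappa+\omega(\delta)),
\]
where $C_1\ge1$ does not depend on $\ell$, $\eta$ or $\delta$.

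Fix $\ell$ and $\eta$ with $C_1(\omega(\ell)+\eta)\le\frac13$, and put $\kappa=3C_1\omega(\delta)$. If $\sigma$ is small enough (which forces $\delta$ to be small), $\mathcal E$ maps the ball $\{\|g\|\le\kappa\}$ into itself. This ball is convex, and it is compact and metrizable in the weak topology of $L^4(U)$. By Lemma~\ref{attach}, $\mathcal E$ is weakly continuous. The Schauder--Tychonoff theorem gives a fixed point, and for it $\F u=0$ on the neighborhood $U\setminus E$ of $K$. The map $u$ takes values in $B$, and $|u-f|\le C'\sigma$ on $K$. By concavity,
\[
\sigma\le C'\omega(\eta\delta)/\theta_K(\eta\delta).
\]
This is the theorem, with $\eta\delta$ in place of $\delta$.\hfill$\square$

\section{H\"older continuous and smooth maps}\label{holder}

When $f$ is H\"older continuous, no hypothesis on $K$ is needed beyond the one required for functions.

\begin{theorem}\label{hol}
For a compact $K\subset\cx$ the following are equivalent.
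\begin{enumerate}
\item[(i)] Every H\"older continuous function on $K$ which is holomorphic on $K^\circ$ is a uniform limit of functions holomorphic near $K$.
\item[(ii)] For every manifold $X$ with a locally Lipschitz almost complex structure $J$, every H\"older continuous $f\in\mathcal A_J(K,X)$ is a uniform limit of maps in $\mathcal H_J(K,X)$.
\end{enumerate}
In particular, {\rm(ii)} holds if $K$ has the Mergelyan property.
\end{theorem}

For smoother maps we can approximate the derivatives too.

\begin{theorem}\label{smooth}
Let $k\ge1$ and $0<\alpha<\beta<1$, and let $J$ be locally Lipschitz and of class $\mathcal C^{k-1,\beta}$. Let $\Omega\Subset S$ be any open set. If $f$ is of class $\mathcal C^{k,\beta}$ near $\overline\Omega$ and $J$-holomorphic on $\Omega$, then on some neighborhood of $\overline\Omega$ it is the $\mathcal C^{k,\alpha}$ limit of maps, each of which is $J$-holomorphic near $\overline\Omega$.
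\end{theorem}

With $k+1$ in place of $k$, and after a Whitney extension of $f$, this contains Theorem~1 of \cite{ch1}.

We begin with Theorem~\ref{hol}, where only (i)$\Rightarrow$(ii) needs proof. Let $\alpha\in(0,1)$ be a H\"older exponent of $f$. Put $\nu=\alpha/20$, and define conjugate exponents $s<2<s'$ by $2/s'=\nu$. Apply Lemma~\ref{reduce}, with $\varepsilon$ so small that \eqref{cacF} holds also for $p=s$. Extend $f$ to an $\alpha$-H\"older map $\cx\to\frac12\overline B$, and extend $A$ and $b$ to bounded Lipschitz maps on $\cx\times\cx^n$ with $|A|\le\varepsilon$. We may then use Lemma~\ref{attach} on any bounded set. Fix open discs $U\Subset\Delta$ containing $K$.

Let $f_0$ be the convolution of $f$ with a standard radial mollifier supported in $D(0,\delta)$. Then $|f-f_0|\le C\delta^\alpha$ and $\lambda\le C\delta^{\alpha-1}$.

List the points $q_i$ of the square lattice of mesh $\delta/100$ which lie within distance $1$ of $\Delta$, in decreasing order of $\gamma(D(q_i,\delta/16)\setminus K)$. Going through the list, put a point in $F$ if its capacity is positive and its distance from all points already chosen is at least $\delta$. For $a\in F$ choose $E_a$ with $2\gamma_a\ge\gamma(D(a,\delta/16)\setminus K)$. Then each $q_i$ of positive capacity satisfies
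\begin{equation}\label{greedy}
\gamma(D(q_i,\delta/16)\setminus K)\le2\gamma_a\quad\text{for some }a\in F\text{ with }|a-q_i|<\delta .
\end{equation}
Finally, write $\av{g}_{q,r}$ for the $L^s$ average of $|g|$ over $D(q,r)$, and put
\[
\Lambda=m+\lambda+|f-f_0|/\delta,\qquad\text{so that}\qquad1\le\Lambda\le C/\delta .
\]

\subsection{Step 1: Comparison with holomorphic functions}

The next lemma says that $f_0$ is nearly a solution wherever the complement of $K$ is thin. It is the only place where (i) is used.

\begin{lemma}\label{flux}
For small $\delta$ and $q\in\Delta$,
\[
|\F f_0(q)|+\delta^{-1}\av{f-f_0}_{q,\delta}\le C\delta^{\alpha/2}\av{\Lambda}_{q,4\delta}.
\]
\end{lemma}
\begin{proof}
Write $D=D(q,4\delta)$ and $\Lambda^*=\av\Lambda_{q,4\delta}$. Let $A_1$ and $b_1$ be the values of $A$ and $b$ at $(q,f_0(q))$. Consider the $\cx^{n+1}$-valued map
\[
y=(z,\ f+A_1\bar f+b_1\bar z)-\text{const},
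\]
with mean zero on $D$. Then $|y|\le C\delta^\alpha$ on $D$, and $\av y_{q,4\delta}\le C\delta\Lambda^*$ by Poincar\'e's inequality for $f_0$. On $D\cap K^\circ$ the equation $\F f=0$ gives
\[
|y_\zb|\le C\delta^\alpha(1+|f_z|)\le C\delta^\alpha|y_z| .
\]
So $y_\zb=\mu y_z$ there, for a measurable matrix $\mu$ with $|\mu|\le C\delta^\alpha$. Set $\mu=0$ elsewhere.

Let $p=4/\alpha$. A Neumann series solves $\Theta=(I+\Pi\Theta)\mu$. The matrix $\Theta$ vanishes off $D$, and its $L^p$ average on $D$ is $O(\delta^\alpha)$. Consider the commutator
\[
v=(\Pi\Theta)y-\Pi(\Theta y)=-\frac1\pi\int_D\Theta(\zeta)\frac{y(z)-y(\zeta)}{(z-\zeta)^2}.
\]
By H\"older's inequality, $|v|\le C\delta^{2\alpha}$ on $D$. Splitting the integral at $|\zeta-z|=2|z-z'|$ shows in the same way that $|v(z)-v(z')|=O(|z-z'|^{\alpha/2})$. Since $(\Pi g)_\zb=g_z$, we have $v_\zb=(\Pi\Theta)y_\zb-\Theta y_z$ on $D\cap K^\circ$. Hence $Y=y+v$ is holomorphic on $D\cap K^\circ$. It is also H\"older continuous, and $O(\delta^\alpha)$, on $D$.

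Let $1/s_1=1/s-1/p$. The $L^{s_1}$ average of $y$ on $D$ is at most $C(\delta\Lambda^*)^{1-s/p}$, which is at most $C\delta^{1-\alpha/2}\Lambda^*$. As $\Pi$ is bounded on $L^p$ and $L^s$,
\begin{equation}\label{vsmall}
\av v_{q,4\delta}\le C\delta^{1+\alpha/2}\Lambda^* .
\end{equation}

We now use Vitushkin's localization operator $V_\varphi Y=\varphi Y-T(\varphi_\zb Y)$, where $\varphi\in\mathcal C_c^\infty(D)$, $|\varphi|\le1$ and $|\nabla\varphi|\le C/\delta$. It satisfies $(V_\varphi Y)_\zb=\varphi Y_\zb$ and $\sup|V_\varphi Y|\le C\sup_D|Y|$, and $V_\varphi Y$ vanishes at infinity. Take $\varphi=1$ on $D(q,3\delta)$. Then $Y-V_\varphi Y$ is holomorphic there, and $V_\varphi Y$ is H\"older continuous and holomorphic on $K^\circ$. By (i) and Tietze's theorem, $V_\varphi Y$ is within $\delta^2$, on all of $\cx$, of a continuous $Y'$ which is holomorphic near $K$.

Take $O(1)$ functions $\varphi_i$ supported in discs $D(q_i,\delta/16)$ which meet $D(q,2\delta)$, with sum $1$ on $D(q,2\delta)$. On this disc $Y'-\sum Y_i$ is holomorphic, where $Y_i=V_{\varphi_i}Y'$. Each $Y_i$ is $O(\delta^\alpha)$, and is holomorphic off a compact set $E'\subset D(q_i,\delta/16)\setminus K$.

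For a scalar $g\in L^{s'}(D)$, the function $Y_i\,Tg-T(Y_ig)$ is holomorphic off $E'$ and vanishes at infinity. It is bounded by $C\delta^{\alpha+1-2/s'}\|g\|_{s'}$, and its derivative at infinity is $-\frac1\pi\int Y_ig$. By the definition of $\gamma$, duality, and \eqref{greedy},
\[
\av{Y_i}_{q,4\delta}\le C\delta^{\alpha-1}\gamma(E')\le C\delta^{1+\alpha}\av m_{q,4\delta}.
\]
Together with \eqref{vsmall}, this shows that on $D(q,2\delta)$ the map $y$ is holomorphic up to an error with $L^s$ average $O(\delta^{1+\alpha/2}\Lambda^*)$.

Now $\F f_0(q)$ is the $\bar z$-derivative at $q$ of the mollification of $f+A_1\bar f+b_1\bar z$, which gives the bound on $\F f_0(q)$. Also $f$ is harmonic up to an error of the same size, and a radial mollifier reproduces harmonic functions. This gives the bound on $f-f_0$.
\end{proof}

\subsection{Step 2: Weighted inequalities for test functions}

Let $G=e^{|z|^2/\ell^2}$ as before, with $\ell\le1$. For $\psi\in\mathcal C_c^\infty(\Delta)$ put
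\[
\psi^\sharp=\sum_a\Big(\delta^{-2}\int\psi\phi_a\Big)1_{D_a},\qquad\N(\psi)=\|G\psi_\zb\|_s+\|G\psi^\sharp\|_s .
\]

\begin{lemma}\label{hardy}
For small $\delta$ and all such $\psi$,
\begin{gather}
\|\nabla\psi\|_s+\|\Lambda\psi\|_s\le C\N(\psi),\qquad\|\psi\,\F f_0\|_s\le C\delta^{\alpha/2}\N(\psi),\label{h1}\\
\|G\lambda\psi\|_s\le(C\ell^\alpha+C'\delta^{\alpha/2})\N(\psi).\label{h2}
\end{gather}
\end{lemma}
\begin{proof}
Since $G\ge1$, we have $\|\nabla\psi\|_s\le C\N(\psi)$. Recall that $|\phi_a|\le Cm\le C/\delta$ and $\int\phi_a=-\pi\gamma_a$. Poincar\'e's inequality on each $D_a$ then gives
\[
\|m\psi\|_s\le C(\|\nabla\psi\|_s+\|\psi^\sharp\|_s)\le C\N(\psi).
\]

Let $|g|\le C/\delta$ and $r\le4\delta$. The number $\|\av g_{\cdot,r}\psi\|_s$ is the $L^s$ average, over $|\zeta|<r$, of $\|g\,\psi(\cdot-\zeta)\|_s$. So it differs from $\|g\psi\|_s$ by at most $C\|\nabla\psi\|_s$. We use this for $g=\Lambda$ and for $g=(f-f_0)/\delta$. With Lemma~\ref{flux} it gives
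\begin{align*}
\|\psi\,\F f_0\|_s&\le C\delta^{\alpha/2}\big(\|\Lambda\psi\|_s+\N(\psi)\big),\\
\delta^{-1}\|(f-f_0)\psi\|_s&\le C\delta^{\alpha/2}\|\Lambda\psi\|_s+C\N(\psi).
\end{align*}
By \eqref{cacF} on $\Delta$, we have $\|\lambda\psi\|_s\le C(\N(\psi)+\|\psi\,\F f_0\|_s)$. Adding these bounds and absorbing the terms $\delta^{\alpha/2}\|\Lambda\psi\|_s$ proves \eqref{h1}.

Next take a partition of unity $\{\varphi_j\}$ subordinate to discs $D(\zeta_j,\ell)$ of bounded overlap, with $|\nabla\varphi_j|\le C/\ell$. Apply \eqref{cacF} to $f_0$ and the test function $\varphi_j\psi\,e^{2\bar\zeta_jz/\ell^2}/G(\zeta_j)$. Using \eqref{gauss} and summing over $j$, we get
\[
\|G\lambda\psi\|_s\le C\ell^\alpha\big(\|G\psi_\zb\|_s+\ell^{-1}\|G\psi\|_s\big)+C\|G\psi\,\F f_0\|_s .
\]
The Cauchy--Green formula for $\zeta\mapsto e^{2\bar z(\zeta-z)/\ell^2}\psi(\zeta)$ shows that $G|\psi|$ is at most the convolution of $G|\psi_\zb|$ with $e^{-|z|^2/\ell^2}/(\pi|z|)$. Hence $\|G\psi\|_s\le C\ell\|G\psi_\zb\|_s$, and \eqref{h2} follows from \eqref{h1}.
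\end{proof}

\subsection{Step 3: End of the proof of Theorem~\ref{hol}}

Write $[g]_\delta=\sup_q\delta^{1/2}\|g\|_{L^4(D(q,\delta))}$, where functions on $U$ are extended by zero. Let $\mathcal K$ be the set of pairs $(\xi,(c_a))$, with $\xi\in W^{1,4}(U,\cx^n)$, such that
\begin{gather}
\|\xi/G\|_{L^{s'}(U)}+\|c/G\|_{s'}\le\delta^{8\nu},\label{k1}\\
\sup_U|\xi|+\sup|c|\le\delta^{6\nu},\qquad[\nabla\xi]_\delta\le\delta^{5\nu},\label{k2}\\
\|\psi\nabla\xi\|_{L^s(U)}\le\delta^{5\nu}\N(\psi)\quad\text{for all }\psi\in\mathcal C_c^\infty(\Delta).\label{k3}
\end{gather}
This set is convex, and it is compact and metrizable in the weak topology. For a point of $\mathcal K$ define $u$ by \eqref{ansatz}. Let
\[
g=\xi_\zb+\sum_ac_a\phi_a-P^{-1}\F u
\]
on $U\setminus E$, and $g=0$ elsewhere. By \eqref{key},
\[
|g|\le C\big(|\F f_0|+t\lambda+\delta^{6\nu}|\nabla\xi|+\delta^{12\nu}m\big).
\]
Recall that $\alpha/2=10\nu$ and $|\F f_0|\le C\lambda\le C\delta^{\alpha-1}$. Using Lemma~\ref{hardy}, and in particular $\int_Ut\lambda|\psi|\le\delta^{8\nu}\|G\lambda\psi\|_s$, we get
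\begin{gather}
\int|g\psi|\le\big(C\ell^\alpha\delta^{8\nu}+C'\delta^{10\nu}\big)\N(\psi),\label{g1}\\
\|g\psi\|_s\le C\delta^{6\nu}\N(\psi),\qquad[g]_\delta\le C\delta^{11\nu}.\label{g2}
\end{gather}

We claim that, if first $\ell$ and then $\delta$ is small, the equation
\begin{equation}\label{solve}
\xi'_\zb+\sum_ac_a'\phi_a=g
\end{equation}
has a solution $(\xi',(c_a'))\in\mathcal K$ on $U$. By \eqref{g1} and the Hahn--Banach theorem, applied to each component, we can write
\[
\int g\psi=-\int\xi'\psi_\zb+\int\tilde c\,\psi^\sharp,
\]
where the $L^{s'}$ norms of $\xi'/G$ and $\tilde c/G$ are at most $C\ell^\alpha\delta^{8\nu}+C'\delta^{10\nu}$. With $c_a'=\delta^{-2}\int_{D_a}\tilde c$, this is \eqref{solve} on all of $\Delta$. For small $\ell$ and $\delta$, condition \eqref{k1} holds.

H\"older's inequality gives $|c_a'|\le C'\delta^{8\nu-2/s'}=C'\delta^{7\nu}$. So $[\xi'_\zb1_\Delta]_\delta\le C'\delta^{7\nu}$ by \eqref{g2}. If $D(q,2\delta)\subset\Delta$, the interior estimate for $\overline\partial$ gives
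\[
\sup_{D(q,\delta)}|\xi'|+\delta^{1/2}\|\nabla\xi'\|_{L^4(D(q,\delta))}\le C\big(\delta^{-2/s'}\|\xi'\|_{s'}+[\xi'_\zb1_\Delta]_\delta\big)\le C'\delta^{7\nu}.
\]
This proves \eqref{k2}. By \eqref{g2} and \eqref{h1}, we have $\|\psi\xi'_\zb\|_s\le C\delta^{6\nu}\N(\psi)$. Apply \eqref{cac} to $\xi'$ and the test function $\varphi\psi$, where $\varphi\in\mathcal C_c^\infty(\Delta)$ is a fixed cutoff equal to $1$ on $U$. It gives $\|\psi\nabla\xi'\|_{L^s(U)}\le C\delta^{6\nu}\N(\psi)$, which implies \eqref{k3}. The claim is proved.

Assign to each point of $\mathcal K$ the set of all solutions of \eqref{solve} in $\mathcal K$. These sets are nonempty and convex, and by Lemma~\ref{attach} the assignment has a weakly closed graph. The Kakutani--Fan--Glicksberg theorem gives a point which belongs to its own set. For this point $\F u=0$ on $U\setminus E$, and $|u-f|\le C\delta^{6\nu}$. Since $\delta$ is arbitrarily small, the theorem follows.\hfill$\square$

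\subsection{Proof of Theorem~\ref{smooth}}

The idea, as in \cite{ch1}, is to cut off $\F f$ near $\overline\Omega$. Apply Lemma~\ref{reduce} to $K=\overline\Omega$, using the given $f$ as the extension, and let $U=N^\circ$. The function $\F f$ is of class $\mathcal C^{k-1,\beta}$, and it vanishes on $K$ together with its derivatives of order at most $k-1$. Let $\varphi_j$ equal $1$ near $K$ and vanish off the $1/j$-neighborhood of $K$, with derivatives of order $i$ bounded by $C_ij^i$. Then $e_j=\varphi_j\F f$ is bounded in $\mathcal C^{k-1,\beta}$ and tends to $0$ uniformly.

We repeat the fixed point argument of \S\ref{end}, with $F=\emptyset$, $f_0=f$, and
\[
\mathcal E(g)=g-P^{-1}(\F u-\F f+e_j).
\]
Now $\rho=\ell$ and $[\lambda]\le C\ell$, and we fix $\delta$ in terms of $\ell$. For $\|g\|\le\kappa$, Lemma~\ref{attach} and Proposition~\ref{linear} give
\[
\|\mathcal E(g)\|\le C\ell\kappa+C'\kappa^2+C'\sup|e_j| .
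\]
So for a fixed small $\ell$ and large $j$ we obtain maps $u_j$, tending to $f$ uniformly and in $W^{1,4}(U)$, with $\F u_j=\F f-e_j$. The right side vanishes near $K$ and is bounded in $\mathcal C^{k-1,\beta}$. The coefficients $A(q,u_j)$ and $b(q,u_j)$ are locally bounded in $\mathcal C^{1/2}$. Repeated use of the interior Schauder estimates bounds $u_j$ in $\mathcal C^{k,\beta}$ on a fixed neighborhood of $K$. By the Arzel\`a--Ascoli theorem, $u_j\to f$ in $\mathcal C^{k,\alpha}$ on a smaller one.\hfill$\square$

\section{Structures which are not Lipschitz}\label{rough}

\begin{theorem}\label{counter}
There is an almost complex structure $J$ on $\cx^3$, locally H\"older continuous with every exponent less than $1$, with the following property. If $K$ is the union of the closed discs of radius $3$ centered at $\pm3$, then some Lipschitz map in $\mathcal A_J(K,\cx^3)$ is not a uniform limit of maps in $\mathcal H_J(K,\cx^3)$.
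\end{theorem}

Note that $K$ is the closure of its interior and has connected complement. Let $\beta(t)=t\log^2t$ for $t>0$, and $\beta(0)=0$. For $0<t<e^{-8}$ we have $t\le\beta(t)$ and $0\le t\beta'(t)\le\beta(t)$. The next lemma is a variant of the results of \cite{ipr,cp} on the equation $y_\zb=|y|^\alpha$.

\begin{lemma}\label{rigid}
Near the closed unit disc let $v$ be holomorphic and $y$ of class $\mathcal C^1$. Suppose that $\varphi=(|v|^2+|y|^2)^{1/2}<e^{-8}$ and $y_\zb=\beta(\varphi)$. Then $\varphi(0)=0$.
\end{lemma}
\begin{proof}
Let $\sigma=1/\log(1/\varphi)$, with $\sigma=0$ where $\varphi=0$. Then $\sigma<\frac18$. If $\varphi(0)>0$, the function $\sigma-|z|^2/8$ has a positive maximum at an interior point of the disc. Near this point $\varphi>0$, so $y$ is smooth by elliptic regularity. At the point, $|\sigma_z|\le\frac18$ and $\sigma_{z\zb}\le\frac18$. Write $\beta=\beta(\varphi)$ and $\beta'=\beta'(\varphi)$. Since $\varphi_z=\beta\sigma_z$,
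\[
(\varphi^2)_{z\zb}=2\varphi\beta\,\sigma_{z\zb}+2(\varphi\beta\beta'+\beta^2)|\sigma_z|^2\le\tfrac5{16}\beta^2 .
\]
On the other hand $y_{z\zb}=\beta'\beta\sigma_z$, and so
\[
(\varphi^2)_{z\zb}\ge|y_\zb|^2-2|y||y_{z\zb}|\ge\beta^2-2\varphi\beta'\beta|\sigma_z|\ge\tfrac34\beta^2 .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $\chi\in\mathcal C_c^\infty(D(-3,3))$ equal $1$ on $D(-3,2)$, and put
\[
b(w)=\chi(w_1)\,\beta\big((|w_2|^2+|w_3|^2)^{1/2}\big).
\]
Let $J$ be the structure whose $(1,0)$-forms are spanned by $dw_1$, $dw_2$ and $dw_3-b\,d\bar w_1$. It has the stated regularity. A map $u$ is $J$-holomorphic exactly when $u_1$ and $u_2$ are holomorphic and $(u_3)_\zb=b(u)\overline{u_1'}$. Define $f=(z,0,0)$ on the left disc and $f=(z,z^2,0)$ on the right disc. Then $f\in\mathcal A_J(K,\cx^3)$. It is Lipschitz because $|z|^2\le6\operatorname{Re}z$ on the right disc.

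Suppose that $u\in\mathcal H_J(K,\cx^3)$ and $|u-f|<e^{-8}$ on $K$. By Rouch\'e's theorem, $u_1$ has a holomorphic inverse $\psi:D(-3,2)\to D(-3,3)$. The functions $v=u_2\circ\psi$ and $y=u_3\circ\psi$ satisfy the hypotheses of Lemma~\ref{rigid} on each unit disc with center in $D(-3,1)$. Hence $u_2$ vanishes on an open subset of $K$. Since $K$ is connected and $u_2$ is holomorphic near $K$, we get $u_2(3)=0$. But $|u_2(3)-9|<e^{-8}$, a contradiction.
\end{proof}

\end{document}
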